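\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\pr}[1]{|#1\rangle\langle#1|}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Revealing every negative decay rate with the trace distance\\ of a few noisy copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many identical, independently evolving copies of an open quantum system are needed for the ordinary trace distance to detect every violation of CP-divisibility, with no noiseless ancilla and no biased prior. For phase-covariant qubit noise the number is three: three or more copies show information backflow exactly when a decay rate is negative. Two copies are not enough. In the unital case they show backflow exactly when $\gamma<0$ or $(4\sqrt2-5)\gamma+2\gamma_3<0$, where $\gamma$ is the relaxation rate and $\gamma_3$ the pure dephasing rate. For arbitrary time-local master equations the number is four, in every finite dimension $d\ge2$: four copies always suffice, and some completely positive evolutions escape detection by three. With five copies, the maximal relative growth rate of the trace distance is at least five times the Rivas--Huelga--Plenio rate, with equality for Pauli noise.
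\end{abstract}

\section{Introduction}

A quantum system in contact with an environment loses information to it, and sometimes recovers part of that information later. Recognising such memory effects matters both for the theory of open systems and for the characterisation of noise in quantum devices. Two definitions are in common use. Rivas, Huelga and Plenio (RHP) call an evolution Markovian if it is CP-divisible \cite{rhp}, which for a time-local master equation means that no canonical decay rate is ever negative \cite{hall}. Breuer, Laine and Piilo (BLP) call it Markovian if the trace distance between two evolving states never grows \cite{blp}. The second definition has a direct experimental meaning, but it misses many negative rates.

Teittinen, Lyyra, Sokolov and Maniscalco \cite{tlsm} compared the trace distance with several other indicators for a qubit under phase-covariant noise. They expressed each indicator as inequalities on the heating, dissipation and dephasing rates $\gamma_1,\gamma_2,\gamma_3$. The most sensitive conditions they found are those of the trace distance,
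\begin{equation}\label{one}
\gamma_1+\gamma_2<0\qquad\text{or}\qquad\gamma_1+\gamma_2+4\gamma_3<0 .
\end{equation}
As they pointed out, a negative rate of any size escapes these conditions if the other rates are large enough. The eternally non-Markovian model of \cite{hall} is an example.

This undetected region can be reduced in several known ways. If the two states are given unequal prior probabilities, their distinguishability detects every violation of P-divisibility \cite{ckr,wbv}. For phase-covariant noise, P-divisibility means $\gamma_1,\gamma_2\ge0$ and $\sqrt{\gamma_1\gamma_2}+2\gamma_3\ge0$ \cite{fgl}, and it has recently been characterised through entropy production as well \cite{tsl}. To reach CP-divisibility one usually adds a noiseless ancilla. Bylicka, Johansson and Ac\'in showed that a noiseless $(d+1)$-level ancilla makes the ordinary trace distance faithful for invertible dynamics of a $d$-level system \cite{bja}, and there is a similar result for negativity \cite{krs}.

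Closest to the present work is the theorem of Benatti, Chru\'sci\'nski and Filippov that two identical copies of a dynamics are P-divisible only if one copy is CP-divisible \cite{bcf}. It extends a result for semigroups \cite{bfr} and leads to the superactivation of information backflow studied in \cite{bn1,bn2}. The resulting faithful witness, however, requires unequal priors \cite{bn1}. The theorem does not tell us when the BLP indicator itself is activated. For several copies, that indicator has been examined in particular models, see for example \cite{addis}.

Here we find the exact number of noisy copies that makes the BLP indicator equivalent to CP-divisibility. It is three for phase-covariant qubits, and the conditions \eqref{one} are then replaced by $\min\{\gamma_1,\gamma_2,\gamma_3\}<0$. It is four for general master equations, whatever the dimension. We prove both sufficiency and necessity of these numbers. We also find the exact two-copy condition for unital phase-covariant noise. Like those of \cite{tlsm}, our conditions can be read off the master equation without solving it.

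Section \ref{sec2} describes the master equations and two families of physical models. Section \ref{sec3} defines the indicators and expresses the backflow rate through the decay rates. The detection conditions are derived in section \ref{sec4}, and collected and compared in section \ref{sec5}.

\section{Master equations and physical models}\label{sec2}

We consider a $d$-level system whose dynamical map obeys $\dot\Phi_t=\cL_t\Phi_t$, with $\Phi_0$ the identity. The generator $\cL_t$ is assumed continuous in $t$, so that $\Phi_t$ is invertible. At each time it has the canonical form \cite{hall}
\begin{equation}\label{me}
\cL(\rho)=-i[H,\rho]+\sum_{\alpha=1}^{d^2-1}c_\alpha\,\cD[A_\alpha](\rho),\qquad
\cD[A](\rho)=A\rho A^\dagger-\tfrac12\{A^\dagger A,\rho\},
\end{equation}
where $\tr A_\alpha=0$, $\tr(A_\alpha^\dagger A_\beta)=\delta_{\alpha\beta}$, and the decay rates $c_\alpha$ are real. We usually omit the time argument. The dynamics is CP-divisible if $\Phi_t\Phi_s^{-1}$ is completely positive for all $t\ge s$. This holds iff all $c_\alpha$ are non-negative at all times \cite{hall}.

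By $n$ copies we mean the dynamics $\Phi_t^{\otimes n}$. Its generator $\cL_n$ is the sum of $n$ terms, each acting as $\cL$ on one copy. We write $B^{(k)}$ for the matrix $B$ acting on copy $k$, and $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ for the trace, Hilbert--Schmidt and operator norms.

\subsection{Phase-covariant qubit dynamics}

In the normalisation of \cite{tlsm}, the phase-covariant generator is
\begin{equation}\label{pc}
\cL=-\frac{i\omega}{2}[\sigma_z,\,\cdot\,]+\frac{\gamma_1}{2}\cD[\sigma_+]+\frac{\gamma_2}{2}\cD[\sigma_-]+\frac{\gamma_3}{2}\cD[\sigma_z],
\end{equation}
with $\sigma_+=\sigma_-^\dagger=\ket0\bra1$. Its canonical rates are $\gamma_1/2$, $\gamma_2/2$ and $\gamma_3$. It is unital when $\gamma_1=\gamma_2=\gamma$. In that case $\sigma_z$ decays at the rate $1/T_1=\gamma$, while $\sigma_x$ and $\sigma_y$ decay at the rate $1/T_2=\gamma/2+\gamma_3$.

\subsection{Physical models with negative rates}\label{models}

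Our first family is
\begin{equation}\label{eternal}
\gamma_1=\gamma_2=2,\qquad\gamma_3(t)=-q\tanh t,\qquad 0<q\le1 .
\end{equation}
For $q=1$ this is the eternally non-Markovian model, whose maps $\Phi_t$ are completely positive \cite{hall}. For $q<1$ these maps are composed with a dephasing channel, so they remain completely positive. Conditions \eqref{one} never hold for this family.

The second family shows that any generator $\cL_*$ of the form \eqref{me} occurs in some physical evolution. Let $\cL_{\rm dep}(\rho)=\tr(\rho)\I/d-\rho$, and take
\begin{equation}\label{bump}
\cL_t=(1-f(t))\,\cL_{\rm dep}+f(t)\,\cL_* ,
\end{equation}
where $f$ is continuous, $0\le f\le1$, $f(1)=1$, and $f=0$ outside $[1-\delta,1+\delta]$. Before this interval, $\Phi_t$ is a depolarising channel. Inside it, $\Phi_t=e^{\cL_{\rm dep}}+O(\delta)$. This is completely positive for small $\delta$, because the Choi matrix of $e^{\cL_{\rm dep}}$ is positive definite. After the interval, $\Phi_t$ is $\Phi_{1+\delta}$ followed by a depolarising channel. Hence every $\Phi_t$ is completely positive and trace preserving.

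\section{Non-Markovianity indicators}\label{sec3}

\subsection{Trace distance of several copies}

For two distinct initial states $\rho_1,\rho_2$ of the $n$ copies, let
\[
D(t)=\tfrac12\big\|\Phi_t^{\otimes n}(\rho_1-\rho_2)\big\|_1 .
\]
We define the backflow rate as
\begin{equation}\label{nu}
\nu_n(t)=\sup_{\rho_1\ne\rho_2}\frac{\dot D(t)}{D(t)},
\end{equation}
where the dot denotes the right derivative. We say that $n$ copies show backflow at time $t$ if $\nu_n(t)>0$. The BLP measure of $\Phi_t^{\otimes n}$ vanishes iff $\nu_n(t)\le0$ for all $t$.

Every traceless Hermitian operator is a positive multiple of a difference of two states, and $\Phi_t^{\otimes n}$ is a bijection on such operators. Consequently $\nu_n$ depends only on the generator at time $t$:
\begin{equation}\label{nu2}
\nu_n=\sup\Big\{\frac{d}{d\tau}\tfrac12\|X+\tau\cL_n(X)\|_1\Big|_{\tau=0^+}\;:\;X=X^\dagger,\ \tr X=0,\ \|X\|_1=2\Big\}.
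\end{equation}
A given $X$ is reached at time $t$, up to a positive factor, from the initial states
\begin{equation}\label{init}
\rho_{1,2}=d^{-n}\big(\I\pm Y/\|Y\|_\infty\big),\qquad Y=(\Phi_t^{-1})^{\otimes n}(X).
\end{equation}
The same rescaling argument is used in \cite{bja}.

\subsection{Backflow rate and decay rates}

We call $(\psi,\phi,P)$ a \emph{test} if $P$ is an orthogonal projector on the $n$ copies and $\psi,\phi$ are unit vectors with $P\psi=\psi$ and $P\phi=0$. Thus $P$ is a measurement that distinguishes $\psi$ from $\phi$ perfectly. Each test defines a seminorm on $d\times d$ matrices by
\begin{equation}\label{semi}
\sn{B}^2=\sum_{k=1}^n\Big(\|(\I-P)B^{(k)}\psi\|^2+\|PB^{(k)}\phi\|^2\Big),
\end{equation}
and $\sn{\I}=0$. The quantity
\begin{equation}\label{E}
E(\psi,\phi,P)=\sum_\alpha c_\alpha\sn{A_\alpha}^2
\end{equation}
is the rate at which the two error probabilities of the measurement grow in total.

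We now evaluate \eqref{nu2}. A traceless Hermitian $X$ satisfies $\frac12\|X\|_1=\max_P\tr(PX)$, where $P$ runs over the compact set of projectors. The right derivative in \eqref{nu2} is therefore the largest value of $\tr[P\cL_n(X)]$ among the projectors with $\tr(PX)=1$. Write $X=\rho_+-\rho_-$, with $\rho_\pm$ orthogonal states. Then $\tr(PX)=1$ means that $\rho_+$ is supported in the range of $P$ and $\rho_-$ in its kernel. Decomposing $\rho_\pm$ into eigenvectors shows that $\tr[P\cL_n(X)]$ is an average, over tests, of
\begin{align*}
\tr\big[P\cL_n(\pr\psi-\pr\phi)\big]
&=-\tr\big[(\I-P)\cL_n(\pr\psi)\big]-\tr\big[P\cL_n(\pr\phi)\big]\\
&=-E(\psi,\phi,P).
\end{align*}
The first equality uses trace preservation. In the second, the commutator and anticommutator terms vanish because $(\I-P)\psi=P\phi=0$. Conversely, every test arises from $X=\pr\psi-\pr\phi$. We obtain
\begin{equation}\label{var}
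\nu_n=-\min_{\text{tests}}E(\psi,\phi,P).
\end{equation}
This formula is the equal-prior counterpart of Kossakowski's positivity condition \cite{koss}, and contraction rates of this type are known for general cones \cite{gq}.

We will use two consequences of \eqref{var}.
\begin{itemize}
\item[(i)] The generators with $\nu_n\le0$ form a closed convex cone, which contains every generator with non-negative rates. The Hamiltonian plays no role.
\item[(ii)] We have $\nu_{n+1}\ge\nu_n$, since the test $(\psi\otimes\ket0,\phi\otimes\ket0,P\otimes\I)$ has the same $E$ as $(\psi,\phi,P)$.
\end{itemize}

\subsection{Rivas--Huelga--Plenio rate}

The RHP measure \cite{rhp} is the time integral of a rate $g$, defined through the Choi matrix of the infinitesimal propagator. It was shown in \cite{hall} that
\begin{equation}\label{g}
g=\frac2d\sum_{\alpha:\,c_\alpha<0}|c_\alpha| .
\end{equation}
By (i), $\nu_n>0$ implies $g>0$. Our question is for which $n$ the converse holds.

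\section{Results}\label{sec4}

We begin with the phase-covariant generator \eqref{pc}, for which
\begin{equation}\label{Epc}
E=\tfrac12\big(\gamma_1\sn{\sigma_+}^2+\gamma_2\sn{\sigma_-}^2+\gamma_3\sn{\sigma_z}^2\big),
\end{equation}
and then turn to the general equation \eqref{me}. The Bell states are denoted by $\Psi^\pm=(\ket{01}\pm\ket{10})/\sqrt2$ and $\Theta^\pm=(\ket{00}\pm\ket{11})/\sqrt2$.

\subsection{Three or more phase-covariant qubits}\label{three}

Negative heating and dissipation rates are already visible with two copies. For $0\le p\le1$, take the orthonormal vectors $u=\sqrt{1-p}\,\ket0+\sqrt p\,\ket1$ and $v=\sqrt p\,\ket0-\sqrt{1-p}\,\ket1$, and the test $\psi=u\otimes u$, $\phi=v\otimes v$, $P=\pr\psi$. Then $\sn B^2=2|\bra vB\ket u|^2$, so that
\begin{equation}\label{prod}
E=\gamma_1p^2+\gamma_2(1-p)^2+4\gamma_3\,p(1-p).
\end{equation}
The choices $p=1$ and $p=0$ give $\nu_2\ge\max\{-\gamma_1,-\gamma_2\}$.

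To isolate $\gamma_3$, we need a test that is immune to a single jump $\sigma_\pm$ on any qubit but sensitive to $\sigma_z$. On three qubits, take
\begin{equation}\label{test3}
\psi=\Psi^-\otimes\ket0,\qquad\phi=\Psi^+\otimes\ket1,\qquad
P=\pr{\Psi^-}\otimes\I+\Pi\otimes\pr0 ,
\end{equation}
where $\Pi=\pr{00}+\pr{11}$. The complementary projector is $\I-P=\pr{\Psi^+}\otimes\I+\Pi\otimes\pr1$.

Any operator on the third qubit keeps $\psi$ in the range of $P$ and $\phi$ in its kernel. The same is true of $\sigma_\pm$ on the first or second qubit, because these operators map $\Psi^\pm$ into the range of $\Pi$. In contrast, $\sigma_z$ on either of these two qubits exchanges $\Psi^+$ and $\Psi^-$ up to a sign. It therefore sends $\psi$ to the kernel of $P$ and $\phi$ to its range. Thus $\sn{\sigma_\pm}=0$ and $\sn{\sigma_z}^2=4$, which gives $E=2\gamma_3$ for all values of $\gamma_1$ and $\gamma_2$.

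By (ii), it follows that
\begin{equation}
\nu_n\ge\max\{-\gamma_1,-\gamma_2,-2\gamma_3\}\qquad(n\ge3).
\end{equation}
Together with (i), this proves that \emph{three or more copies show backflow at time $t$ iff}
\begin{equation}\label{res3}
\min\{\gamma_1(t),\gamma_2(t),\gamma_3(t)\}<0 .
\end{equation}

The initial states \eqref{init} are easy to write down in the unital case, since
\[
\pr\psi-\pr\phi=\tfrac14\big(\sigma_z^{(3)}-\sigma_z^{(1)}\sigma_z^{(2)}\sigma_z^{(3)}-\sigma_x^{(1)}\sigma_x^{(2)}-\sigma_y^{(1)}\sigma_y^{(2)}\big).
\]
If $\Phi_t$ shrinks the Bloch ball by $\mu$ along the $z$ axis and by $\lambda$ across it, then $Y$ is obtained by dividing these four terms by $\mu$, $\mu^3$, $\lambda^2$ and $\lambda^2$, respectively.

\subsection{Two phase-covariant qubits}\label{two}

We have seen that two copies detect $\gamma_1<0$ and $\gamma_2<0$, so let $\gamma_1,\gamma_2\ge0$. By \eqref{var} and \eqref{Epc}, $\nu_2$ is continuous and non-increasing in $\gamma_3$. Hence there is a threshold $F(\gamma_1,\gamma_2)\ge0$ such that backflow occurs iff $F+2\gamma_3<0$. Dividing \eqref{prod} by $p(1-p)$ and taking the infimum over $0<p<1$ gives $F\le\sqrt{\gamma_1\gamma_2}$.

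A second upper bound comes from entangled states. For $0\le w\le1$, let
\[
\psi=\sqrt w\,\Theta^++\sqrt{1-w}\,\Psi^+,\qquad
\phi=\sqrt{1-w}\,\Theta^+-\sqrt w\,\Psi^+,\qquad
P=\pr\psi+\pr{\Psi^-}.
\]
The kernel of $P$ is spanned by $\phi$ and $\Theta^-$. On either qubit, $\sigma_z$ maps $\Theta^+\mapsto\Theta^-$ and $\Psi^+\mapsto\pm\Psi^-$, so each of the four terms of \eqref{semi} equals $w$. On either qubit, each of $\sigma_+$ and $\sigma_-$ maps
\[
\Theta^+\mapsto\tfrac12(\Psi^+\pm\Psi^-),\qquad\Psi^+\mapsto\tfrac12(\Theta^+\pm\Theta^-),
\]
with signs that depend on the operator and the qubit. Each of the four terms then equals $[(1-2w)^2+1-w]/4$. Therefore
\[
E=\frac{\gamma_1+\gamma_2}{2}\,(2-5w+4w^2)+2\gamma_3w .
\]
Choosing $w=1/\sqrt2$, we find
\begin{equation}\label{eta}
F\le\eta\,\frac{\gamma_1+\gamma_2}{2},\qquad\eta=4\sqrt2-5\approx0.657 .
\end{equation}

Next we show that no test does better in the unital case. Let $\cL^{\rm c}$ be the generator with $\gamma_1=\gamma_2=1$, $2\gamma_3=-\eta$ and $\omega=0$. With $s=\sqrt2-1$, it damps $\sigma_z$ at rate $1$, and $\sigma_x,\sigma_y$ at rate $(1-\eta)/2=s^2$. We will prove that $\exp(\tau\cL^{\rm c}_2)$ contracts the trace norm of traceless Hermitian operators for every $\tau\ge0$.

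The proof uses the standard isomorphism between $\mathfrak{su}(4)$ and $\mathfrak{so}(6)$. Writing $\sigma_1,\sigma_2,\sigma_3$ for $\sigma_x,\sigma_y,\sigma_z$, introduce the six anticommuting matrices
\[
\Gamma_j=\sigma_j\otimes\I\otimes\sigma_x,\qquad\Gamma_{3+j}=\I\otimes\sigma_j\otimes\sigma_y,\qquad j=1,2,3 .
\]
For $a<b$, let $S_{ab}$ be the restriction of $-i\Gamma_a\Gamma_b$ to the invariant subspace in which the last, auxiliary, factor is $\ket0$. Up to signs, these are the fifteen non-trivial two-qubit Pauli operators, as listed in table \ref{cert}. Every traceless Hermitian operator is therefore of the form $X=\sum_{a<b}M_{ab}S_{ab}$, for a unique real antisymmetric $6\times6$ matrix $M$.

Conjugation by the unitary $\exp(\theta\Gamma_a\Gamma_b/2)$ rotates $\Gamma_a$ and $\Gamma_b$ into each other, fixes the other four matrices, and preserves the subspace. Hence $M\mapsto OMO^T$, with $O\in SO(6)$, does not change the spectrum of $X$. By such a rotation we can bring $M$ to a normal form whose only entries above the diagonal are $M_{j,3+j}=x_j$. Then $X=\sum_jx_j\,\sigma_j\otimes\sigma_j$, and its four eigenvalues have the moduli $|x_1\pm x_2\pm x_3|$. Their sum is invariant under permutations and sign changes of the $x_j$. For $x_1\ge x_2\ge x_3\ge0$ it equals
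\[
3x_1+x_2+x_3+|x_1-x_2-x_3|=\max\{4x_1,\,2(x_1+x_2+x_3)\}.
\]
The singular values of $M$ are the $|x_j|$, each occurring twice, and so
\begin{equation}\label{norm}
\|X\|_1=\max\{4\|M\|_\infty,\ \|M\|_1\}.
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|c|c|}\hline
$ab$&$\pm S_{ab}$&$r_{ab}$&$(k_a-k_b)^2$&$(l_a+l_b)^2$&$(m_a+m_b)^2$\\\hline
12, 45&$\sigma_z\otimes\I$, $\I\otimes\sigma_z$&$1$&$0$&$4s^2$&$1$\\
13, 23, 46, 56&$\sigma_\perp\otimes\I$, $\I\otimes\sigma_\perp$&$s^2$&$2s^2$&$2s^2$&$0$\\
14, 15, 24, 25&$\sigma_\perp\otimes\sigma_\perp$&$2s^2$&$4s^2$&$4s^2$&$0$\\
16, 26, 34, 35&$\sigma_\perp\otimes\sigma_z$, $\sigma_z\otimes\sigma_\perp$&$1+s^2$&$2$&$2s^2$&$1$\\
36&$\sigma_z\otimes\sigma_z$&$2$&$4$&$4$&$0$\\\hline
\end{tabular}
\caption{Damping rates $r_{ab}$ of the two-qubit Pauli operators under $\cL^{\rm c}_2$, and the three squares in \eqref{sos}. Each $\sigma_\perp$ stands for $\sigma_x$ or $\sigma_y$. We have used $(1-s)^2=2s^2$ and $(1+s)^2=2$.}\label{cert}
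\end{table}

The map $\exp(\tau\cL^{\rm c}_2)$ multiplies each off-diagonal entry $M_{ab}$ by $e^{-\tau r_{ab}}$, where $r_{ab}=r_{ba}$ is given in table \ref{cert}. Define the vectors
\[
k=(s,s,1,-s,-s,-1),\qquad l=(s,s,-1,s,s,-1),\qquad m=\tfrac12(1,1,-1,-1,-1,1).
\]
Using $s^2=3-2\sqrt2$, one checks on the five rows of the table that, for all $a\ne b$,
\begin{equation}\label{sos}
r_{ab}=\frac{2-\sqrt2}{4}\,(k_a-k_b)^2+\frac{\sqrt2}{4}\,(l_a+l_b)^2+(5-3\sqrt2)\,(m_a+m_b)^2 .
\end{equation}
All three coefficients are positive, and the diagonal of $M$ is zero. The evolution of $M$ is therefore a composition of three maps of the form $M_{ab}\mapsto e^{-\tau'(h_a\pm h_b)^2}M_{ab}$, with $h$ real and $\tau'\ge0$. Such a map is the average of
\[
M\mapsto e^{i\xi\,{\rm diag}(h)}\,M\,e^{\pm i\xi\,{\rm diag}(h)}
\]
over a centred Gaussian variable $\xi$ of variance $2\tau'$. Multiplication by unitaries preserves $\|M\|_\infty$ and $\|M\|_1$, and averaging cannot increase them. By \eqref{norm}, $\|X\|_1$ does not increase, so $\nu_2\le0$ for $\cL^{\rm c}$.

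If $2\gamma_3\ge-\eta\min\{\gamma_1,\gamma_2\}$, then $\cL$ is the sum of $\min\{\gamma_1,\gamma_2\}\cL^{\rm c}$ and a generator with non-negative rates. By (i), there is no backflow. Altogether,
\begin{equation}\label{F}
\eta\min\{\gamma_1,\gamma_2\}\le F(\gamma_1,\gamma_2)\le\min\Big\{\eta\,\frac{\gamma_1+\gamma_2}{2},\ \sqrt{\gamma_1\gamma_2}\Big\}.
\end{equation}
The bounds coincide when $\gamma_1\gamma_2=0$ and when $\gamma_1=\gamma_2$. In particular, \emph{two copies of a unital phase-covariant dynamics show backflow at time $t$ iff}
\begin{equation}\label{res2}
\gamma(t)<0\qquad\text{or}\qquad(4\sqrt2-5)\,\gamma(t)+2\gamma_3(t)<0 .
\end{equation}

The physical model \eqref{eternal} with $q\le\eta$ has a negative rate at every $t>0$, but it never satisfies \eqref{res2}. Three is thus the smallest number of copies that works for all phase-covariant dynamics.

\subsection{Four copies of an arbitrary system}\label{four}

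We now consider \eqref{me} in any dimension $d\ge2$, and suppose that $c_\beta<0$ for some $\beta$. On the first two copies we use the vectors constructed in \cite{bfr,bcf}. Every matrix is similar to its transpose, so there is an invertible $S$ with $SA_\beta^\dagger S^{-1}=(A_\beta^\dagger)^T$. Put $U=A_\beta^\dagger S^{-1}$ and $V=S^\dagger$, and let $u$ and $v$ be the normalisations of $\sum U_{ab}\ket{ab}$ and $\sum V_{ab}\ket{ab}$. Since $UV^\dagger=A_\beta^\dagger$ and $V^\dagger U=(A_\beta^\dagger)^T$, every matrix $B$ satisfies
\begin{equation}\label{uv}
\bra vB\otimes\I\ket u=\bra v\I\otimes B\ket u=\kappa\tr(A_\beta^\dagger B),\qquad\kappa=\frac{1}{\|U\|_2\|V\|_2}.
\end{equation}
Taking $B=\I$ shows that $u$ and $v$ are orthogonal.

The other two copies hold a flag. It plays the role of the extra ancilla level in \cite{bja}, but it must now tolerate noise. We take $\psi=u\otimes\ket{00}$, $\phi=v\otimes\ket{11}$ and
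\begin{equation}
P=(\I-\pr v)\otimes\pr{00}+\pr u\otimes\big(\I-\pr{00}-\pr{11}\big).
\end{equation}
This projector annihilates every vector of the form $v\otimes\chi$ or $\chi\otimes\ket{11}$. Hence $PB^{(k)}\phi=0$ for all $B$ and $k$. For $k=3,4$, the vector $B^{(k)}\psi$ has the form $u\otimes\chi$ with $\chi$ orthogonal to $\ket{11}$, so it lies in the range of $P$. For $k=1,2$ we have $\|(\I-P)B^{(k)}\psi\|=|\bra vB^{(k)}\ket u|$.

By \eqref{uv}, $\sn{A_\alpha}^2=2\kappa^2\delta_{\alpha\beta}$, and thus $E=2\kappa^2c_\beta<0$. With (i) and (ii), we conclude that \emph{in every dimension, four or more copies show backflow at time $t$ iff}
\begin{equation}\label{res4}
\min_\alpha c_\alpha(t)<0 .
\end{equation}
Equivalently, $\Phi_t$ is CP-divisible iff the BLP measure of $\Phi_t^{\otimes4}$ vanishes.

\subsection{Three copies of an arbitrary system}\label{nogo}

In view of \eqref{res3}, one might expect three copies to suffice in general. We now construct, for each $d\ge2$, a negative rate that no three-copy test detects.

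\paragraph{The jump operator.}
We need a traceless invertible $d\times d$ matrix $W$ with the following property:
\begin{itemize}
\item[($*$)] for all complex $(a,b)\ne(0,0)$, the matrix $N=a\,W\otimes W+b\,W^\dagger\otimes W^\dagger$ has rank greater than $d$ or satisfies $\tr N^2\ne0$.
\end{itemize}
For $d=2$, take $W=\sigma_++2\sigma_-$. Then $N$ is antidiagonal, with the entries $a+4b$, $2(a+b)$, $2(a+b)$ and $4a+b$. Rank at most two forces $b=-a$, and then $\tr N^2=-18a^2\ne0$.

For $d\ge3$, choose distinct real numbers $y_1,\dots,y_{d-1}$, all different from their mean. Let $W={\rm diag}(w_1,\dots,w_d)$, with $w_j=1+iy_j$ for $j<d$ and $w_d=-\sum_{j<d}w_j$. The phases $z_j=\bar w_j/w_j$ are distinct. The matrix $N$ is diagonal, with the entries $w_jw_k(a+b\,z_jz_k)$, and for each $j$ at most one of them vanishes. Its rank is therefore at least $d^2-d>d$.

In both cases we rescale $W$ so that $\|W\|_2=1$. Property ($*$) implies that $W$ and $W^\dagger$ are linearly independent. Complete $W$ to an orthonormal basis $A_1,\dots,A_{d^2-2},W$ of the traceless matrices, and set
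\begin{equation}\label{Lstar}
\cL_*=\sum_{\alpha=1}^{d^2-2}\cD[A_\alpha]-\varepsilon\,\cD[W],\qquad\varepsilon>0 .
\end{equation}
For a test on three copies, let $\Delta=(\sum_{\alpha\le d^2-2}\sn{A_\alpha}^2)^{1/2}$, so that $E=\Delta^2-\varepsilon\sn W^2$. We will show that $\sn W=O(\Delta)$. Here and below, $O(\Delta)$ denotes a quantity bounded by $C\Delta$ for all tests, where $C$ depends only on $d$ and $W$.

\paragraph{Linear constraints.}
Let $M_d$ be the space of $d\times d$ matrices, and let $\cH$ be the hyperplane orthogonal to $W$. It is spanned by $\I$ and the $A_\alpha$. Since $\sn\I=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hyp}
\sn B\le\Delta\|B\|_2\qquad(B\in\cH).
\end{equation}
Inserting $P+(\I-P)$ into an inner product, we obtain for $B,C\in\cH$ and any copies $j,k$
\begin{equation}\label{ip}
\big|\langle B^{(j)}\phi\,|\,C^{(k)}\psi\rangle\big|
\le\|PB^{(j)}\phi\|\,\|C\|_2+\|B\|_2\,\|(\I-P)C^{(k)}\psi\|
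\le2\Delta\|B\|_2\|C\|_2 .
\end{equation}
Consider the partial traces $T=\tr_3\ket\psi\bra\phi$ and $R=\tr_{12}\ket\psi\bra\phi$. The two hyperplanes $\cH$ and $\cH^\dagger$ are different, so they span $M_d$. Taking $j=k=3$ in \eqref{ip}, with $B=\I$ or $C=\I$, therefore gives
\begin{equation}\label{R}
\|R\|_2=O(\Delta).
\end{equation}
Taking $(j,k)=(1,2)$ and $(2,1)$ shows that the orthogonal projection of $T$ onto $\cH\otimes\cH^\dagger+\cH^\dagger\otimes\cH$ is $O(\Delta)$. The orthogonal complement of this space is
\[
\mathcal N=(W\otimes M_d+M_d\otimes W^\dagger)\cap(W^\dagger\otimes M_d+M_d\otimes W)
={\rm span}\{W\otimes W,\ W^\dagger\otimes W^\dagger\},
\]
as one sees by extending $W,W^\dagger$ to a basis of $M_d$. Thus ${\rm dist}(T,\mathcal N)=O(\Delta)$.

\paragraph{Nonlinear constraints.}
Let $\{\ket{e_j}\}$ be an orthonormal basis of the third copy, and write $\psi=\sum_j\psi_j\otimes\ket{e_j}$ and $\phi=\sum_j\phi_j\otimes\ket{e_j}$. Then $T=\sum_j\ket{\psi_j}\bra{\phi_j}$ has rank at most $d$, and
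\begin{equation}\label{TR}
\tr T^2=\sum_{j,k}\langle\phi_j|\psi_k\rangle\langle\phi_k|\psi_j\rangle=\tr R^2 .
\end{equation}
The function $G(Z)={\rm dist}(Z,\mathcal N)+|\tr Z^2|^{1/2}$ is continuous and homogeneous of degree one. By ($*$), it is strictly positive on the compact set of matrices with $\|Z\|_2=1$ and rank at most $d$, so it has a positive minimum there. On the other hand, \eqref{R}, \eqref{TR} and the bound on ${\rm dist}(T,\mathcal N)$ give $G(T)=O(\Delta)$. Hence
\begin{equation}\label{T}
\|T\|_2=O(\Delta).
\end{equation}

\paragraph{Bound on the negative term.}
Choose $\{\ket{e_j}\}$ to be a Schmidt basis of $\phi$. Then the $\phi_j$ are mutually orthogonal, and we may assume $\|\phi_1\|^2\ge1/d$. Since $T\phi_1=\|\phi_1\|^2\psi_1$, equation \eqref{T} gives $\|\psi_1\|\le\sqrt d\,\|T\|_2=O(\Delta)$. Define
\[
B=\frac{W\pr{e_1}}{\|We_1\|^2}.
\]
We have $\|B\|_2\le\|W^{-1}\|_\infty$ and $\|B^{(3)}\psi\|\le\|W^{-1}\|_\infty\|\psi_1\|$. Moreover $\tr(W^\dagger B)=1$, so $W-B\in\cH$. By \eqref{hyp},
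\[
\|(\I-P)W^{(3)}\psi\|\le\sn{W-B}+\|B^{(3)}\psi\|=O(\Delta).
\]
The value of $\Delta$ is unchanged if we permute the copies, or replace $(\psi,\phi,P)$ by $(\phi,\psi,\I-P)$. The same bound therefore holds for all six norms in $\sn W^2$. So there is a constant $K$ with $\sn W\le K\Delta$ for every test.

For $0<\varepsilon\le K^{-2}$ we obtain $E\ge0$ for every test, that is, $\nu_3\le0$ for $\cL_*$. Now insert $\cL_*$ into the model \eqref{bump}. The resulting dynamics is physical and has a negative rate at $t=1$. By (i), it has $\nu_3(t)\le0$ at all times. Using (ii), we conclude that \emph{for every $d\ge2$ there is a completely positive dynamics that is not CP-divisible, but for which one, two or three copies never show backflow.} The number four in section \ref{four} is therefore optimal in every dimension.

\subsection{Five copies and the size of the backflow}

The constant $\kappa$ in section \ref{four} depends on the jump operator. One more copy gives a universal bound. For every $d\ge2$ there is a pure quantum code of distance three that encodes one $d$-level system into five \cite[Theorems 2 and 13]{rains}. Two orthonormal code words $\psi,\phi$ then satisfy
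\[
\bra\psi Z\ket\psi=\bra\phi Z\ket\phi=d^{-5}\tr Z,\qquad\bra\phi Z\ket\psi=0,
\]
for every $Z$ that acts on at most two copies. The vectors $\psi$, $\phi$, $\sqrt d\,A_\alpha^{(k)}\psi$ and $\sqrt d\,A_\alpha^{(k)}\phi$ are consequently orthonormal.

Let $P$ project onto the span of $\psi$, the vectors $A_\alpha^{(k)}\psi$ with $c_\alpha\ge0$, and the vectors $A_\alpha^{(k)}\phi$ with $c_\alpha<0$. Then $\sn{A_\alpha}^2$ is zero for the non-negative rates and $10/d$ for the negative ones. From \eqref{var} and \eqref{g},
\begin{equation}\label{res5}
\nu_5\ge5g .
\end{equation}
If each $A_\alpha$ with a negative rate is proportional to a unitary, then every test has $\sn{A_\alpha}^2\le10/d$ for these $\alpha$, and \eqref{res5} is an equality. This covers all Pauli noise, as well as the generator \eqref{pc} with $\gamma_1,\gamma_2\ge0$.

\section{Conclusions and discussion}\label{sec5}

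Table \ref{summary} collects the conditions for phase-covariant noise. The first row contains the most sensitive conditions of \cite{tlsm}. The last row coincides with the violation of CP-divisibility, so the region left undetected there disappears entirely. No indicator that is monotone under quantum channels can do better.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}\hline
Copies&General&Unital, $\gamma_1=\gamma_2=\gamma$\\\hline
$n=1$ \cite{tlsm}&$\gamma_1+\gamma_2<0$&$\gamma<0$\\
&$\gamma_1+\gamma_2+4\gamma_3<0$&$\gamma+2\gamma_3<0$\\\hline
$n=2$&$\min\{\gamma_1,\gamma_2\}<0$&$\gamma<0$\\
&$F(\gamma_1,\gamma_2)+2\gamma_3<0$&$(4\sqrt2-5)\gamma+2\gamma_3<0$\\\hline
$n\ge3$&$\min\{\gamma_1,\gamma_2\}<0$&$\gamma<0$\\
&$\gamma_3<0$&$\gamma_3<0$\\\hline
\end{tabular}
\caption{The trace distance of $n$ copies can increase iff one of the two conditions in the corresponding box holds. The threshold $F$, defined for $\gamma_1,\gamma_2\ge0$, obeys \eqref{F}.}\label{summary}
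\end{table}

For unital noise with positive relaxation times, the three rows have a simple reading. One copy never shows backflow. Two copies do so iff $T_2>(3+2\sqrt2)T_1$, and three copies do so iff $T_2>2T_1$. In the eternally non-Markovian model, two copies show backflow exactly for $t>\frac12\ln(2+2\sqrt2)\approx0.79$, and three copies show it for all $t>0$. Before this time the two-copy dynamics is not P-divisible \cite{bcf}, yet no trace distance increases. The unequal priors in the two-copy criterion of \cite{bn1} are therefore essential.

Not every indicator gains from copies. The eigenvalues and singular values of $\Phi_t^{\otimes n}$ are products of those of $\Phi_t$, and its determinant is a power of $\det\Phi_t$. The spectral and Bloch volume indicators compared in \cite{tlsm} thus detect nothing new.

Our results have some limitations. We have found $F$ exactly only when $\gamma_1=\gamma_2$ or $\gamma_1\gamma_2=0$, and otherwise we have only the bounds \eqref{F}. The admissible $\varepsilon$ in section \ref{nogo} comes from a compactness argument and is not explicit. Times at which the generator diverges are not covered. Finally, as in \cite{bja}, the initial states \eqref{init} depend on $\Phi_t$, and the absolute signal can be small when $\Phi_t$ is nearly singular.

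For regular time-local master equations, the BLP and RHP definitions of Markovianity thus agree once the former is applied to four copies of the system, and in general not for fewer. For phase-covariant qubits, three copies are enough. In neither case does any part of the setup have to be shielded from the noise.

\end{document}
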